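# Rateless Analog Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider sending an analog source over an additive white Gaussian noise channel when the transmitter knows neither the signal-to-noise ratio nor the number of symbols a listener will collect. Either uncertainty alone costs nothing in the exponent of the mean-squared error. We determine what the two cost together. For any finite set of bandwidths, we find all slopes of distortion versus SNR that one code can attain simultaneously. For any finite set of SNRs, we find all rates at which the distortion can decay with the number of symbols received. Both regions are given by the same explicit recursion. In particular, one scalar code attains distortion $SNR^{-n/e+o(1)}$ from its first $n$ symbols for every $n$, where the Shannon bound is of order $SNR^{-n}$. No code, of any block length, improves the constant $1/e$.

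## I. Introduction

We consider broadcasting a sequence of real samples over a Gaussian noise channel to listeners about whom little is known. Listeners differ in their signal-to-noise ratio $\gamma$. They also differ in the number $n$ of channel symbols per source sample that they collect, because their front ends are narrower or because they stop listening sooner. A code designed for one pair $(n,\gamma)$ can reach a distortion of order $(1+\gamma)^{-n}$. We ask how close a single code can come to this for all listeners.

Most earlier work fixes $n$ and varies $\gamma$. Ziv [Ziv70] showed that a regularity condition on the modulator caps the slope of the distortion curve, however large the bandwidth. Santhi and Vardy [SV06] escaped this cap by superposing coded bit planes of the source, obtaining the slope $Rn$ from component codes of rate $R$. Taherzadeh and Khandani [TK12] then attained the full slope $n$ with one scalar map. The outer bounds of Reznic, Feder and Zamir [RFZ06] and of Tian, Diggavi and Shamai [TDS11] limit the finer behavior, but not the slope. Thus an unknown SNR is free in the exponent.

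An unknown bandwidth is free as well. If $\gamma$ is known, one sends successive refinements of the source [EC91] through a capacity-achieving code. For a single digital message, rateless codes cope with both uncertainties at once [SF00, ETW12]. An analog source is harder, since every listener needs the most significant bits first and no two listeners need the same number of them. Tan, Khisti and Soljanin [TKS12] studied two listeners, each with one SNR and one bandwidth, and found cases where both can be served optimally. Learned codes that adapt to the bandwidth, or to both parameters, have also been built [KG21, BSG23]. We know of no earlier characterization of what such codes can achieve.

In this paper we give that characterization at the level of exponents, for any number of listeners. The two kinds of robustness turn out to conflict. For example, a code with the optimal slope at one bandwidth has slope zero at every smaller bandwidth. Over an unbounded range of bandwidths and SNRs, the largest fraction of Shannon's exponent that can be guaranteed is exactly $1/e$. We do not determine the exact distortion region at fixed $n$ and $\gamma$, a problem that is open in the literature already for two listeners with a common bandwidth.

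Several ingredients are borrowed. The constructions use bit planes as in [SV06], guard digits as in [TK12], and superposition [Cov72]. The converse uses the auxiliary variables of [Oza80, RFZ06, TDS11] and the entropy power argument of Bergmans [Ber74]. Its new step is an average over all scales with harmonic weights, which makes these tools exactly tight.

The next section gives the model. Section III constructs the codes, Section IV presents the main results, and Section V proves the converse. Examples and a comparison with earlier bounds follow.

## II. The Model and the Bound from Rate-Distortion Theory

The source samples are independent and identically distributed, with mean zero, unit variance, finite fourth moment and differential entropy $h_0>-\infty$. Uniform and Gaussian sources are included. Logarithms are natural.

A *rateless analog code* of block length $k$ maps a source block $S\in\mathbb R^k$ to *frames* $X_1,X_2,\ldots\in\mathbb R^k$, each satisfying $E\|X_i\|^2\leqslant k$. The listener $(n,\gamma)$ observes the first $n$ frames in independent Gaussian noise of variance $1/\gamma$ per coordinate, and knows $\gamma$. Its minimum mean-squared error per sample is denoted by $D(n,\gamma)$. The Shannon lower bound on the rate-distortion function, together with the channel capacity, gives

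$$D(n,\gamma)\geqslant \frac{e^{2h_0}}{2\pi e}\,(1+\gamma)^{-n}. \tag{1}$$

The exponent in (1) grows with both $n$ and $\ln\gamma$, so there are two asymptotic problems.

**The slope problem.** Fix bandwidths $1\leqslant n_1<\cdots<n_K$. A vector $r=(r_1,\ldots,r_K)$ is *achievable* if for each $\varepsilon>0$ there is a constant $M$ with the following property. For every $\Gamma$, some code satisfies
$$D(n_j,\gamma)\leqslant M\gamma^{-(1-\varepsilon)r_j}\qquad\text{for all } j \text{ and } 1\leqslant\gamma\leqslant\Gamma .$$

**The rate problem.** Fix SNRs $0<\gamma_1<\cdots<\gamma_K$. A vector $r$ is *achievable* if for each $\varepsilon>0$ there is a constant $M$ with the following property. For every $N$, some code satisfies
$$D(n,\gamma_j)\leqslant Me^{-(1-\varepsilon)r_jn}\qquad\text{for all } j \text{ and } 1\leqslant n\leqslant N .$$

The code and its block length may depend on $\Gamma$ or $N$. A better listener can simulate a worse one, and a listener with $r_j=0$ imposes no constraint. We therefore assume $0<r_1\leqslant\cdots\leqslant r_K$.

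We treat the two problems together. For real $t$ put

$$\Psi_j(t)=\begin{cases}(n_j-t)^+ & \text{in the slope problem,}\\ \ln(1+\gamma_je^{-t}) & \text{in the rate problem,}\end{cases}$$

with $\Psi_j(\infty)=0$, and let $\omega_j=-\Psi_j'$. Then $0\leqslant\omega_1\leqslant\cdots\leqslant\omega_K$, and $\Psi_j$ is strictly decreasing wherever it is positive. The variable $t$ indexes time in the slope problem and power level in the rate problem. In this notation, (1) says only that $r_j\leqslant\Psi_j(0)$ for each $j$.

## III. Construction of the Analog Codes

Both constructions start from a binary representation. For a sample $\xi$, let its $q$-th *bit* be the $q$-th binary digit of
$$\frac12+\frac{\xi}{2(1+|\xi|)}\in(0,1).$$
The first $q$ bits confine $\xi$ to an interval. Let $\hat\xi$ be the point of its closure nearest to zero. If the bits are correct, the mean value theorem gives $|\xi-\hat\xi|\leqslant 2(1+|\xi|)^2\,2^{-q}$. Whatever the bits are, $|\hat\xi|\leqslant2^q$. Suppose a decoder finds the first $q$ bits of all samples with error probability at most $\delta$. By the Cauchy–Schwarz inequality its distortion is at most

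$$M_0\big(4^{-q}+4^q\sqrt\delta\big),\qquad M_0=4E(1+|\xi|)^4. \tag{2}$$

### A. A scalar code for the slope problem

Here $k=1$. The code is specified by a number $t_0\geqslant0$ and a nondecreasing function $\kappa:[t_0,\infty)\to(0,\infty)$. Let
$$\Lambda(t)=\int_{t_0}^t\frac{ds}{\kappa(s)} .$$
Bit $q$ has a *copy* at each time $t>t_0$ for which $\Lambda(t)\equiv q\sqrt2\pmod 1$. This copy belongs to the symbol $X_{\lceil t\rceil}$, and its *depth* is $q/\kappa(t)$.

Each symbol has only finitely many copies of depth below any given bound. It lists its copies in order of increasing depth, and writes the corresponding bits into the binary positions $p=1,2,\ldots$ that are not perfect squares. All other positions hold zero. If $c_p$ is the digit in position $p$, the transmitted value is $\sum_p c_p2^{-p}\in[0,1]$, which meets the power constraint.

Thus a bit is repeated from time to time, and later copies are placed higher. The code does not depend on the SNR.

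### B. A layered code for the rate problem

This code is specified by $r$, by thresholds $0\leqslant t_1\leqslant\cdots\leqslant t_K<t_{K+1}=\infty$, and by constants $\mu>\ln4$ and $\eta\in(0,1)$. *Plane* $q$ is the word in $\{0,1\}^k$ formed by the $q$-th bits of the $k$ samples. Time is measured in frames, so the $i$-th channel symbol is sent at time $i/k$.

The signal is a sum of $K$ layers. Layer $l$ has power $(1-\eta)(e^{-t_l}-e^{-t_{l+1}})$, and carries plane $q$ during the interval

$$J_{l,q}=\frac{(K-l)\mu}{r_1}+\Big(\frac{(q-1)\mu}{r_l},\ \frac{q\mu}{r_l}\Big].$$

It is silent before $J_{l,1}$. For each $l$, each $q$ and each value of the plane, we draw an independent Gaussian codeword of this power and duration. A frame whose energy exceeds $k$ is replaced by zero.

Each layer thus sends the whole source, at its own speed. Since $r_1\leqslant r_{l'}\leqslant r_l$ for $l'<l$, we have

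$$\sup J_{l,q}\leqslant\inf J_{l',q}\qquad(l'<l). \tag{3}$$

So while layer $l$ carries plane $q$, the layers with smaller index carry earlier planes or are silent, and those with larger index carry later planes.

## IV. The Main Results

Call thresholds $0\leqslant t_1\leqslant\cdots\leqslant t_K<t_{K+1}=\infty$ a *layering for* $r$ if

$$\sum_{l=j}^K\frac{\Psi_j(t_l)-\Psi_j(t_{l+1})}{r_l}\geqslant1\qquad(1\leqslant j\leqslant K). \tag{4}$$

With $\kappa=r_l$ on $[t_l,t_{l+1})$, the left side of (4) equals $\int_{t_j}^\infty\omega_j(t)\,dt/\kappa(t)$.

For $j<l$ let $p_{jl}=r_j(1/r_{l-1}-1/r_l)$. These weights are nonnegative, and $\sum_{l>j}p_{jl}\leqslant1$. Define real numbers $\tau_K,\tau_{K-1},\ldots,\tau_1$, in this order, by

$$\Psi_j(\tau_j)=r_j+\sum_{l>j}p_{jl}\,\Psi_j(\tau_l). \tag{5}$$

The right side is positive, so each $\tau_j$ is uniquely determined and depends continuously on $r$.

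**Lemma IV.1** *If $\tau_1\geqslant0$, then $\tau_1,\ldots,\tau_K$ is a layering for $r$.*

*Proof.* Put $\tau_{K+1}=\infty$. Dividing (5) by $r_j$ and summing by parts gives (4) with equality for $t_l=\tau_l$. It remains to check the order.

Suppose $\tau_{j+1}\leqslant\cdots\leqslant\tau_K$. Since $\omega_j\leqslant\omega_{j+1}$, each term with $l>j$ in the sum for listener $j$ is at most the corresponding term for listener $j+1$. The latter terms add up to $1$. Hence the term $l=j$ is nonnegative, that is, $\Psi_j(\tau_j)\geqslant\Psi_j(\tau_{j+1})$. As $\Psi_j(\tau_j)>0$, this forces $\tau_j\leqslant\tau_{j+1}$. ∎

The next two lemmas analyze the codes of Section III.

**Lemma IV.2** *Let $t_0\leqslant t'<n$ and $\Lambda(n)-\Lambda(t')\geqslant1$. Then the scalar code satisfies $D(n,\gamma)\leqslant\gamma^{-\kappa(t')+o(1)}$ as $\gamma\to\infty$.*

*Proof.* We first show that a symbol has at most $x+o(x)$ copies of depth at most $x$. Its times form an interval of length at most $1$. Partition this interval into finitely many intervals $J$ with $\int_Jdt/\kappa<1$, and let $\kappa_J=\sup_J\kappa$.

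A bit has at most one copy in $J$. If that copy has depth at most $x$, then $q\leqslant x\kappa_J$, and $q\sqrt2 \bmod 1$ lies in a fixed arc of length $\int_Jdt/\kappa$. By Weyl's equidistribution theorem, there are at most $x\kappa_J\int_Jdt/\kappa+o(x)$ such bits. Since $\kappa$ is monotone and bounded away from zero, $\sum_J\kappa_J\int_Jdt/\kappa$ tends to the length of the interval as the mesh tends to zero. This proves the claim.

Now let $\mathcal C$ be the compact set of numbers $\sum c_p2^{-p}$ with $c_p\in\{0,1\}$ and $c_p=0$ at the squares. Suppose two such digit sequences first differ at position $p$. Both vanish at the next square, so their values differ by at least $2^{-(\sqrt p+1)^2}$.

Write $\gamma=4^\ell$, fix a small $\varepsilon>0$, and decode each received symbol to a nearest point of $\mathcal C$. The first $\lfloor(1-\varepsilon)\ell\rfloor$ positions are correct unless the noise exceeds $2^{\varepsilon\ell-2\sqrt\ell-2}$ standard deviations. The probability that this happens in any of the $n$ symbols decays faster than every power of $\gamma$.

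For large $\ell$, these positions contain the first $(1-2\varepsilon)\ell$ listed copies, and hence all copies of depth at most $(1-3\varepsilon)\ell$. Since $\Lambda$ increases by at least $1$ on $(t',n]$, every bit $q$ has a copy there, of depth at most $q/\kappa(t')$. So all bits $q\leqslant(1-3\varepsilon)\kappa(t')\ell$ are recovered. Apply (2) and let $\varepsilon\to0$. ∎

**Lemma IV.3** *In the rate problem, if $r$ has a layering, then $r$ is achievable.*

*Proof.* Fix $\varepsilon\in(0,1)$ and $N$, and use the layered code with $\mu=(\ln4)/(1-\varepsilon)$. Only finitely many planes occur in the first $N$ frames. The total power is at most $1-\eta$, so the probability that one of these frames is replaced by zero vanishes as $k\to\infty$.

Listener $j$ decodes the planes in order. To decode plane $q$ it uses the intervals $J_{l,q}$ with $l\geqslant j$, which are disjoint by (3). On $J_{l,q}$ it subtracts the layers with smaller index, which carry planes already decoded. It treats the layers with larger index as noise.

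Averaged over the codebooks, this is a set of parallel memoryless Gaussian channels. As $k\to\infty$ and then $\eta\to0$, their total mutual information, divided by $k$, tends to

$$\sum_{l\geqslant j}\frac{\mu}{2r_l}\ln\frac{e^{-t_l}+1/\gamma_j}{e^{-t_{l+1}}+1/\gamma_j}=\frac\mu2\sum_{l\geqslant j}\frac{\Psi_j(t_l)-\Psi_j(t_{l+1})}{r_l}\geqslant\frac\mu2>\ln2 .$$

A plane takes at most $2^k$ values. For small fixed $\eta$, the random coding theorem therefore gives an error probability tending to zero, whatever the source block. Hence for every $\delta>0$, some block length and codebook make the total failure probability at most $\delta$.

After $n\leqslant N$ frames, listener $j$ has received all the intervals it needs for the first $q$ planes, where
$$q=\Big\lfloor\Big(n-\frac{K\mu}{r_1}\Big)^{+}\frac{r_j}{\mu}\Big\rfloor .$$
Choose $\delta\leqslant4^{-4q}$ for all these values of $q$. Then (2) gives
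$$D(n,\gamma_j)\leqslant2M_0\,4^{-q}\leqslant 2M_0\,4^{1+Kr_K/r_1}\,e^{-(1-\varepsilon)r_jn},$$
and the constant does not depend on $N$. ∎

**Theorem IV.1** *In both the slope problem and the rate problem, the following are equivalent:*

*(i) $r$ is achievable;*

*(ii) the recursion (5) ends with $\tau_1\geqslant0$;*

*(iii) $r$ has a layering.*

*In the slope problem, every achievable $r$ is attained by one code of block length $1$ that does not depend on the SNR.*

*Proof.* That (i) implies (ii) is proved in Section V. Lemma IV.1 shows that (ii) implies (iii). In the rate problem, (iii) implies (i) by Lemma IV.3.

In the slope problem, take $t_0=t_1$ and $\kappa=r_l$ on $[t_l,t_{l+1})$. Then (4) says that $t_j<n_j$ and $\Lambda(n_j)-\Lambda(t_j)\geqslant1$. Since $\kappa(t_j)\geqslant r_j$, Lemma IV.2 gives $D(n_j,\gamma)\leqslant\gamma^{-r_j+o(1)}$ for all $j$. As $D\leqslant1$ always, (i) follows. ∎

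We can now find the fraction of Shannon's exponent that one code can guarantee to all listeners.

**Theorem IV.2**

*(i) There is one scalar code such that, for every $n\geqslant1$, $D(n,\gamma)\leqslant\gamma^{-n/e+o(1)}$ as $\gamma\to\infty$.*

*(ii) In the rate problem, $r_j=(\ln\gamma_j-2)/e$ is achievable for every finite set of SNRs $\gamma_j\geqslant e^4$.*

*(iii) Let $1\leqslant n_0<N$ be integers. Take one listener for each integer $n\in[n_0,N]$, with bandwidth $n$ in the slope problem or SNR $e^n$ in the rate problem. If the exponents $\rho n$ are achievable, then*
$$\rho\leqslant\frac1e+\frac4{\ln(N/n_0)} .$$

*Proof.* (i) Take $t_0=1/e$ and $\kappa(t)=t$. Then $\Lambda(n)-\Lambda(n/e)=1$, and Lemma IV.2 applies with $t'=n/e$.

(ii) Take $t_l=r_l$, so that $\kappa(t)\leqslant t$. Let $x=\ln\gamma_j$. The left side of (4) is at least $\int_{r_j}^\infty\omega_j(t)\,dt/t$, where $\omega_j(t)=1/(1+e^{t-x})$.

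On $[r_j,x-2]$ we have $\omega_j\geqslant1-e^{t-x}$, so this range contributes at least $1-e^{-2}/r_j=1-1/(e(x-2))$. On $[x-2,x]$ we have $\omega_j\geqslant1/2$, so this range contributes at least $1/x$. The sum is at least $1$ when $x\geqslant4$.

(iii) Theorem IV.1 provides a layering, and with it a function $\kappa$ on $[t_1,\infty)$. In both problems, the function $\omega$ of listener $n$ is at most $\min\{1,e^{n-t}\}$. The range $t>n$ thus contributes at most $1/(\rho n)$ to (4), and

$$1\leqslant\frac1{\rho n}+\int_{t_1}^{N}\frac{\mathbf 1\{t\leqslant n\leqslant\kappa(t)/\rho\}}{\kappa(t)}\,dt ,$$

where the integral is zero if $t_1\geqslant N$. Multiply by $1/n$ and sum over $n_0\leqslant n\leqslant N$.

Fix $t$, and put $u=\max\{t,n_0\}$ and $y=\kappa(t)/(\rho u)$. The summed integrand vanishes if $y<1$. Otherwise it is at most

$$\frac{1/u+\ln y}{\rho uy}\leqslant\frac{e^{1/u-1}}{\rho u},$$

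because $(c+\ln y)/y\leqslant e^{c-1}$ for all $y>0$. The integral of this bound over $[0,n_0]$ is at most $1/\rho$. Since $e^{1/u}\leqslant1+2/u$ for $u\geqslant1$, its integral over $[n_0,N]$ is at most $(\ln(N/n_0)+2)/(e\rho)$. Using $\sum n^{-2}<2$, we obtain

$$\rho\ln\frac N{n_0}\leqslant 2+1+\frac{\ln(N/n_0)+2}{e},$$

which gives the claim. ∎

## V. Analysis of Arbitrary Encoders

We now prove that (i) implies (ii) in Theorem IV.1. Since $\tau_1$ is continuous in $r$, it suffices to treat $(1-\varepsilon)r$, which we rename $r$. So there is a constant $M$ for which the distortion bounds hold without the factor $1-\varepsilon$.

### A. Revealing the channel output in steps

Fix integers $m,T\geqslant1$. At step $s=1,\ldots,T$, listener $j$ obtains an observation $Y_j(s)$, defined as follows.

- In the slope problem, $Y_j(s)$ consists of the first $n_j$ frames at SNR $e^{ms}$. All listeners share the same noise. The observation at step $s-1$ is the one at step $s$ plus independent noise.
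- In the rate problem, $Y_j(s)$ consists of frames $(s-1)m+1,\ldots,sm$ at SNR $\gamma_j$. For $j<l$, $Y_j(s)$ is $Y_l(s)$ plus independent noise.

Let $O_j(s)=(Y_j(1),\ldots,Y_j(s))$, with $O_j(0)$ empty, and put $\rho_j=mr_j$. Choose a code for which $S$ can be estimated from $O_j(s)$ with distortion at most $Me^{-s\rho_j}$, for all $j$ and all $s\leqslant T$.

Let $W$ be an independent standard Brownian motion in $\mathbb R^k$, and put $U_z=S+W(e^{-z})$ for $z\geqslant0$. Define

$$F_j(s,z)=\frac2k\,I\big(S;\,Y_j(s)\,\big|\,O_j(s-1),U_z\big).$$

For $z<z'$, the variable $U_z$ is $U_{z'}$ plus independent noise. The chain rule therefore gives

$$F_j(s,z)-F_j(s,z')=\frac2k\,I\big(U_{z'};\,Y_j(s)\,\big|\,O_j(s-1),U_z\big)\geqslant0. \tag{6}$$

The first lemma says that a listener with small distortion has received every layer of the source above that distortion.

**Lemma V.1** *There is a constant $a$, depending only on $M$ and $h_0$, such that for $1\leqslant u\leqslant T$,*
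$$\sum_{s=1}^u\big[F_j(s,(u-1)\rho_j)-F_j(s,u\rho_j)\big]\geqslant\rho_j-a .$$

*Proof.* Let $z=(u-1)\rho_j$ and $z'=u\rho_j$. By (6), the sum equals $\frac2kI(U_{z'};O_j(u)\mid U_z)$. This is at least $\frac2k[h(U_{z'}\mid U_z)-h(U_{z'}\mid O_j(u))]$.

The distortion bound gives
$$\tfrac2k\,h(U_{z'}\mid O_j(u))\leqslant\ln\big(2\pi e(M+1)e^{-z'}\big).$$
Also $h(U_{z'}\mid U_z)=h(U_{z'})-h(U_z)+h(U_z\mid U_{z'})$, so
$$\tfrac2k\,h(U_{z'}\mid U_z)\geqslant2h_0-\ln(4\pi e)+\ln\big(2\pi e(e^{-z}-e^{-z'})\big).$$
For $\rho_j\geqslant1$ we have $\ln(e^{\rho_j}-1)\geqslant\rho_j-1$, and the claim follows with $a=1+\ln(M+1)+\ln(4\pi e)-2h_0$. For $\rho_j<1$ it is trivial, because $a\geqslant1$. ∎

The second lemma says that what a better listener receives must interfere at a worse one. For $j<l$ and $x\geqslant0$, let

$$\varphi_{jl}(x)=\begin{cases}(x-n_l+n_j)^+ & \text{in the slope problem,}\\ \ln\big(1+\frac{\gamma_j}{\gamma_l}(e^x-1)\big) & \text{in the rate problem.}\end{cases}$$

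This function is convex and nondecreasing, and $\varphi_{jl}(\Psi_l(t))=\Psi_j(t)$. Let $\delta_m=n_K/m$ in the slope problem and $\delta_m=0$ in the rate problem.

**Lemma V.2** *For all $s,z$ and $j$ we have $F_j(s,z)/m\leqslant\Psi_j(0)+\delta_m$. For $j<l$,*
$$F_j(s,z)/m\geqslant\varphi_{jl}\big(F_l(s,z)/m\big)-\delta_m .$$

*Proof.* Consider first the slope problem. Let $Y(s)$ be the observation at step $s$ of any $\nu$ frames. Let $V$ be conditionally independent of the noises in these frames, given $S$. For $s\geqslant2$, degradedness gives

$$I\big(S;Y(s)\mid Y(1),\ldots,Y(s-1),V\big)=h(Y(s)\mid V)-h(Y(s-1)\mid V)+\tfrac{\nu km}2\leqslant\tfrac{\nu km}2 .$$

For $s=1$ the information is at most $\frac{\nu k}2\ln(1+e^m)\leqslant\frac{\nu k}2(m+1)$. Taking $\nu=n_j$ proves the first assertion.

For the second, split $F_l(s,z)$ by the chain rule into the contribution of the first $n_j$ frames and that of the rest. The first part differs from $F_j(s,z)$ only by conditioning on earlier observations of the other frames. These are independent of $O_j(s)$ given $S$, so this part is at most $F_j(s,z)$. The second part is at most $(n_l-n_j)(m+1)$, by the bound above with $V=(O_j(s),U_z)$. Together with $F_j\geqslant0$, this gives the claim.

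In the rate problem,
$$F_j(s,z)=\tfrac2k\,h\big(Y_j(s)\mid O_j(s-1),U_z\big)-m\ln(2\pi e/\gamma_j),$$
and the first assertion follows from the power constraint. Replacing $O_j(s-1)$ by the less noisy $O_l(s-1)$ cannot increase this entropy.

We then apply the conditional entropy power inequality [Ber74]. It states that
$$e^{2h(Y+Z\mid V)/d}\geqslant e^{2h(Y\mid V)/d}+2\pi ev$$
when $Z\sim\mathcal N(0,vI_d)$ is independent of $(Y,V)$. With $Y=Y_l(s)$, $V=(O_l(s-1),U_z)$, $d=mk$ and $v=1/\gamma_j-1/\gamma_l$, it yields
$$\frac{e^{F_j(s,z)/m}}{\gamma_j}\geqslant\frac{e^{F_l(s,z)/m}}{\gamma_l}+\frac1{\gamma_j}-\frac1{\gamma_l}.$$
This is the second assertion. ∎

### B. Averaging over scales

Let $L=\sum_{s\leqslant T}1/s$ and $B=m(\Psi_K(0)+\delta_m)$, so that $0\leqslant F_j\leqslant B$.

Divide the inequality of Lemma V.1 by $u$, sum over $u\leqslant T$, and exchange the order of summation. By (6) every bracket is nonnegative, so the inner sum may be extended to all $u\geqslant s$. Summation by parts then gives

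$$(\rho_j-a)L\leqslant\sum_{s=1}^T\bigg[\frac{F_j(s,(s-1)\rho_j)}s-\sum_{u\geqslant s}\frac{F_j(s,u\rho_j)}{u(u+1)}\bigg]. \tag{7}$$

Since $F_j(s,\cdot)$ is nonincreasing, the inner sum is at least $\int_s^\infty F_j(s,x\rho_j)\,dx/x^2$.

Let $s\geqslant2$ and $l>j$. On the interval
$$(s-1)\frac{r_{l-1}}{r_j}\leqslant x\leqslant(s-1)\frac{r_l}{r_j}$$
we have $F_j(s,x\rho_j)\geqslant F_j(s,(s-1)\rho_l)$, and the integral of $dx/x^2$ is $p_{jl}/(s-1)$. These intervals do not overlap, and they lie in $[s-1,\infty)$. The range $[s-1,s]$ contributes at most $B/(s(s-1))$. Hence

$$\sum_{u\geqslant s}\frac{F_j(s,u\rho_j)}{u(u+1)}\geqslant\frac1s\sum_{l>j}p_{jl}\,F_j(s,(s-1)\rho_l)-\frac B{s(s-1)} . \tag{8}$$

For $s=1$, (8) holds trivially with $B$ in place of the last term. These error terms add up to at most $2B$.

Now define the weighted averages

$$H_j=\frac1L\sum_{s=1}^T\frac1s\cdot\frac{F_j(s,(s-1)\rho_j)}m .$$

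Insert (8) into (7) and divide by $mL$. Apply Lemma V.2 at $z=(s-1)\rho_l$, followed by Jensen's inequality. The result is

$$H_j\geqslant r_j+\sum_{l>j}p_{jl}\,\varphi_{jl}(H_l)-\frac am-\delta_m-\frac{2B}{mL},\qquad 0\leqslant H_j\leqslant\Psi_j(0)+\delta_m .$$

None of the error terms depends on the code or its block length. Let $m=T\to\infty$ along a subsequence on which all $H_j$ converge. The limits, again denoted by $H_j$, satisfy

$$H_j\geqslant r_j+\sum_{l>j}p_{jl}\,\varphi_{jl}(H_l),\qquad H_1\leqslant\Psi_1(0).$$

We claim that $H_j\geqslant\Psi_j(\tau_j)$ for all $j$. Suppose this holds for all $l>j$. Then $\varphi_{jl}(H_l)\geqslant\varphi_{jl}(\Psi_l(\tau_l))=\Psi_j(\tau_l)$, and (5) gives the claim for $j$.

In particular $\Psi_1(\tau_1)\leqslant\Psi_1(0)$, so $\tau_1\geqslant0$. This completes the proof of Theorem IV.1. ∎

## VI. Discussion and Examples

### A. Two bandwidths

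For $K=2$ in the slope problem, the condition $\tau_1\geqslant0$ reads

$$r_1+\Big(1-\frac{r_1}{r_2}\Big)(r_2-n_2+n_1)^+\leqslant n_1 . \tag{9}$$

If $r_2=n_2$, no positive $r_1$ satisfies (9). A code with the optimal slope therefore has slope zero on every shorter prefix.

If $r_1=n_1$, then $r_2\leqslant\max\{n_1,n_2-n_1\}$. So after an optimal prefix, the best one can do for the slope is to keep that prefix or to start again from nothing.

For $n_1=1$, $n_2=2$ and $r_2\geqslant1$, the boundary is the parabola $r_1=r_2(2-r_2)$. Both listeners can have three quarters of their Shannon slope, and no larger common fraction.

### B. Two SNRs

For $K=2$ in the rate problem, write $\varphi=\varphi_{12}$. The region is

$$r_1+\Big(1-\frac{r_1}{r_2}\Big)\varphi(r_2)\leqslant\ln(1+\gamma_1). \tag{10}$$

If $n$ is known, superposition coding [Cov72] achieves all pairs with $r_1+\varphi(r_2-r_1)\leqslant\ln(1+\gamma_1)$. The difference between the two conditions is exactly the gap in the convexity inequality
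$$\varphi(\lambda r_2)\leqslant\lambda\varphi(r_2),\qquad\lambda=1-r_1/r_2 .$$
At low SNR, $\varphi$ is nearly linear and ratelessness is nearly free. With $\gamma_2=\gamma_1^2\to\infty$, the best common fraction of Shannon's exponent tends to $3/4$, whereas it tends to $1$ when $n$ is known.

### C. The constant $1/e$

In the code of Theorem IV.2(i), the copies of a bit occur at times in geometric progression with ratio $e$, and the offset of the progression is equidistributed over the bits. This is the optimal randomized strategy for online bidding, whose competitive ratio is $e$; see [CKNY08]. The schedule is borrowed from that problem, and the last step of Theorem IV.2(iii) parallels its lower bound. Theorem IV.1 supplies the link to communication: no joint processing of the bits, however long the block, beats repeating them on a schedule.

## VII. Comparison with Prior Bounds on Distortion

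The bound (1) treats each listener separately, and permits $r_j=\Psi_j(0)$ for all $j$ at once. Theorem IV.1 rules this out whenever $K\geqslant2$. For $K=1$ it recovers the full slope of [TK12] and the full rate of successive refinement.

Ziv's bound [Ziv70] restricts the slope through a regularity assumption on the encoder. The codes of [SV06, TK12] avoid it by being discontinuous. Our converse assumes nothing beyond the power constraint, so it applies to those codes, to hybrid digital-analog codes [MP02] and to learned codes. For example, (9) shows that a code with slope $r_2>n_2-n_1$ at bandwidth $n_2$ has slope at most $r_2(n_2-r_2)/(n_2-n_1)$ at bandwidth $n_1$.

The bounds of [RFZ06, TDS11] concern listeners with a common bandwidth, where the optimal slope is attainable. The loss found here is a loss in the exponent itself. It appears only when bandwidth and SNR vary together.

Schemes that layer the source in time and in power have been studied for fading channels with a known number of channel uses [GE08, BNC08]. The code of Section III-B is in the same spirit. Its particular feature is that every layer runs through the whole source at its own speed, and the converse shows that this is optimal.

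## VIII. Summary

We determined the exponents that one analog code can achieve when both the SNR and the bandwidth of the listener are unknown. For any number of listeners, the achievable slopes at given bandwidths and the achievable decay rates at given SNRs are both decided by the recursion (5). A scalar bit-plane code attains every achievable set of slopes. Over all bandwidths and SNRs, the best guaranteed fraction of Shannon's exponent is $1/e$.
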